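\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\bg{{\bf g}}
\def\HH{\widehat{H}}
\def\Ch{\operatorname{Ch}}
\def\Tr{\operatorname{Tr}}
\def\lc{\operatorname{lc}}
\def\Err{\operatorname{Err}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A uniform arithmetic Hilbert--Samuel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the arithmetic Hilbert function of an arbitrary projective variety $X$ over a number field, uniformly in $X$. If $X$ has positive dimension and degree $\delta$, we show that in degree $D\geq\delta$ the arithmetic Hilbert--Samuel formula holds with relative error $O((\delta/D)\log(2D/\delta))$, where the constant depends only on the dimension of the ambient space. The resulting range of uniformity, $D/\delta\to\infty$, is optimal. Uniform lower bounds with the correct leading coefficient were previously known for hypersurfaces. As a corollary, we obtain Zhang's lower bound for the essential minimum with an exceptional hypersurface whose degree is linear in $\delta$.
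\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^n$ be an integral variety of dimension $d$ and degree $\delta$ over a number field $K$, and let $R$ be its homogeneous coordinate ring. The Hilbert function $\dim R_D$ is asymptotic to $\delta D^d/d!$, and by the bounds of Chardin \cite{Chardin} and Sombra \cite{Sombra} the relative error is $O(\delta/D)$ for every $X$. This uniformity matters in Diophantine arguments, where $X$ is often constructed in the course of the proof and only its degree and height are known. The \emph{arithmetic Hilbert function} $\HH_X(D)$ measures the density of the lattice of integral forms in $R_D$ (see \cite{Laurent}). The arithmetic Hilbert--Samuel theorem \cite{GS,AB,Zhang1,Ra} states that for fixed $X$, of height $h(X)$,
\begin{equation}\label{eq-HS}
\HH_X(D)=h(X)\frac{D^{d+1}}{(d+1)!}+o(D^{d+1}).
\end{equation}
It does not say how large $D$ has to be.

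In this paper we show that \eqref{eq-HS} holds uniformly as soon as $D/\delta$ is large. We make no assumption on the codimension, the singularities, the reductions or the field of definition of $X$.

The search for uniform lower bounds goes back to David and Philippon \cite{DP}, who needed one in their work on the Bogomolov problem for tori. Chen \cite{Chen} reformulated their bound and applied it in the determinant method. It holds for all $X$ once $D$ is of the order of $(n-d)\delta$. However, the coefficient of $h(X)$ is too small by a factor exponential in $d$, and there is an error of order $\delta D^{d+1}$, which can exceed the main term. Massold \cite{Massold} gives a bound of the shape $(c_1h(X)-c_2\delta)D^{d+1}$ for components of complete intersections. For hypersurfaces, Liu \cite{Liu1,Liu2} obtained explicit uniform bounds with the correct coefficient of the height. In the other direction, Yuan and Zhang \cite{YZ} proved effective upper bounds for the number of small sections of a Hermitian line bundle. To our knowledge, the problem of finding a uniform lower bound with the correct leading term has remained open in every codimension larger than one.

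We now fix the definitions. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\QQ_v$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. Write $R=K[x_0,\ldots,x_n]/I$. For finite $v$, we give $R_D\otimes K_v$ the norm whose unit ball is the lattice generated by the monomials. For infinite $v$, we choose a corresponding embedding $K\subset\CC$. On forms of degree $D$ we take the \emph{Bombieri norm}, for which the monomials are orthogonal and $\|x^a\|^2=a!/D!$, and we give $R_D\otimes\CC$ the quotient norm. These norms induce norms on exterior powers, and
$$\HH_X(D)=-\sum_v n_v\log\|e\|_v,\qquad 0\neq e\in\det R_D.$$
We write $\chi_X(D)$ for the same sum formed with the intrinsic norms
\begin{equation}\label{eq-L2}
\|s\|^2=\int_{X_v(\CC)}\frac{|s(z)|^2}{|z|^{2D}}\,\omega^d
\end{equation}
at the infinite places. Here $|z|$ is the Euclidean norm and $\omega$ is the Fubini--Study form, of mass one on lines. Finally, $h(X)$ is the Faltings height of $X$ for the Fubini--Study metric, divided by $[K:\QQ]$ (see Section \ref{sec-tools}). It is nonnegative, and $h(X)\geq\delta/2$ if $d\geq1$.

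The case of a hypersurface $f=0$ shows what can be expected. Here $I_D$ consists of the multiples of $f$, and its Pl\"ucker coordinates are forms of degree $N=\binom{D-\delta+d+1}{d+1}$, without common zeros, in the coefficients of $f$. Hence $\HH_X(D)=Nh(X)+O(1)$ when $d$, $\delta$ and $D\geq\delta$ are fixed. As $h(X)\to\infty$, the ratio of $\HH_X(D)$ to the main term of \eqref{eq-HS} therefore tends to
\begin{equation}\label{eq-hypersurface}
\prod_{i=1}^{d+1}\Big(1-\frac{\delta-i}{D}\Big).
\end{equation}
So a relative error of order $\delta/D$ cannot be avoided. Our first theorem says that, up to a logarithm, no variety behaves worse.

\begin{theorem}\label{main-quotient}
There is a constant $c(n)$ such that for every number field $K$, every integral $X\subset\PP^n_K$ of dimension $d$ and degree $\delta$, and every $D\geq\delta$,
$$\Big|\HH_X(D)-h(X)\frac{D^{d+1}}{(d+1)!}\Big|\leq c(n)\,\delta D^d\Big(h(X)+\delta\log\frac{2D}{\delta}\Big).$$
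In particular, if $d\geq1$ then
$$\HH_X(D)=h(X)\frac{D^{d+1}}{(d+1)!}\Big(1+O_n\Big(\frac{\delta}{D}\log\frac{2D}{\delta}\Big)\Big).$$
\end{theorem}

We deduce this from an estimate for the intrinsic norms, in which the ambient dimension plays no role.

\begin{theorem}\label{main-intrinsic}
There is a constant $c(d)$ such that, for $X$ and $D\geq\delta$ as above:
\begin{enumerate}
\item $\chi_X(D)\geq\binom{D-\delta+d+1}{d+1}h(X)-c(d)\,\delta^2D^d\log\frac{2D}{\delta}$,
\smallskip
\item $\chi_X(D)\leq\Big(\binom{D+d}{d+1}+\delta\binom{D+d}{d}\Big)h(X)+c(d)\,\delta^2D^d\log\frac{2D}{\delta}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq-hypersurface}, the condition $D/\delta\to\infty$ is necessary for \eqref{eq-HS} to hold uniformly over all varieties of degree $\delta$. The logarithm in Theorem \ref{main-quotient} cannot be omitted either, since
$$\HH_{\PP^1}(D)=\frac12\sum_i\log\binom Di=\frac{D^2}4-\frac D4\log D+O(D).$$
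\end{remark}

Put $\mu(X)=h(X)/((d+1)\delta)$. For an algebraic point $x$, let $h(x)$ be its absolute logarithmic height, formed with Euclidean norms at the infinite places. Zhang \cite{Zhang1} proved that for $\varepsilon>0$ the points of $X$ of height at most $\mu(X)-\varepsilon$ are not Zariski dense. Theorem \ref{main-intrinsic} bounds the exceptional set without losing the constant in this inequality.

\begin{corollary}\label{cor-points}
Let $d\geq1$ and $0<\varepsilon\leq\frac12$. The points $x\in X(\overline K)$ with $h(x)\leq(1-\varepsilon)\mu(X)$ lie on a hypersurface over $K$ which does not contain $X$ and has degree $O_d(\delta\varepsilon^{-1}\log\varepsilon^{-1})$.
\end{corollary}

There is a similar statement for canonical heights. Let $\varphi$ be an endomorphism of $\PP^n_K$ of degree $q\geq2$, and let $\hat h$ and $\hat\mu$ be the canonical versions of $h$ and $\mu$ attached to it \cite{Zhang2}.

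\begin{corollary}\label{cor-canonical}
Let $d\geq1$ and $0<\varepsilon\leq\frac12$. The points $x\in X(\overline K)$ with $\hat h(x)\leq(1-\varepsilon)\hat\mu(X)-\varepsilon$ lie on a hypersurface which does not contain $X$ and has degree $O_\varphi(\delta\varepsilon^{-d-2}\log\varepsilon^{-1})$.
\end{corollary}

The proofs do not use \eqref{eq-HS}. In generic coordinates, $R$ lies between two free modules of rank $\delta$ over a Noether normalization, and the Chow form controls the determinants of both. The use of the Chow form for this purpose goes back to \cite{DP}. It gives sharp estimates only for the metric pulled back from $\PP^d$, so we have to change metrics, uniformly in $X$. As in Donaldson \cite{Donaldson} and Berman--Boucksom \cite{BB}, we integrate Bergman measures along a path of metrics. As in Berman \cite{Berman}, we control these measures by a pointwise upper bound and a dimension count. What makes the argument uniform is that, for Fubini--Study metrics, the pointwise bound holds on every variety with no error term.

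\section{Chow forms and Bergman functions}\label{sec-tools}

Implied constants depend only on $d$, unless they carry the subscript $n$. For $D\geq\delta$ we put
$$\beta=\binom{D+d}{d},\qquad \rho_0=\sum_{j=0}^{\delta-1}\binom{D-j+d}{d},\qquad \Err=\delta^2D^d\log\frac{2D}{\delta}.$$
Then $0\leq\delta\beta-\rho_0=O(\delta^2D^{d-1})$. Since $\delta\log(2D/\delta)\geq\log(2D)$, both $\delta^2\beta$ and $\delta\beta\log(2D)$ are $O(\Err)$.

We call a centered, rotation invariant complex Gaussian variable $g$ \emph{standard} if its variance is chosen so that $\EE\log|g|=0$. A vector, matrix or tuple of linear forms is standard if its coefficients are independent and standard. For a nonzero complex polynomial $P$, we define $M(P)$ by $\log M(P)=\EE\log|P|$, where $P$ is evaluated at a standard vector. We write $m(P)$ for the usual Mahler measure, $L(P)$ for the sum of the absolute values of the coefficients, and $\lc P$ for the lexicographically leading coefficient. For $P$ over $K$, we let $M_v(P)$ be $M(P)$ if $v$ is infinite, and the Gauss norm of $P$ if $v$ is finite. Each $M_v$ is multiplicative, so it extends to rational functions.

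\begin{lemma}\label{lem-mahler}
Let $P$ be a nonzero polynomial.
\begin{enumerate}
\item Over $\CC$ we have $|\lc P|\leq m(P)\leq M(P)$ and $L(P)\leq2^km(P)$, where $k$ is the sum of the partial degrees of $P$.
\item If $P$ has coefficients in a Hermitian space, then $\log\|\lc P\|\leq\EE\log\|P\|$.
\item Over $K$ we have $\sum_vn_v\log M_v(P)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\log|P|$ over a torus is a convex function of the logarithms of the radii, so $m(P)\leq M(P)$ by Jensen's inequality. The other inequalities in (1) are classical \cite[Section 1.6]{BG}. For (2), compose $P$ with a functional of norm one which attains its norm on $\lc P$. For (3), apply the product formula to $\lc P$.
\end{proof}

Let $\Ch(\ell_0,\ldots,\ell_d)$ be the Chow form of $X$ (see \cite[Chapter 3]{GKZ}). It is a polynomial in the coefficients of $d+1$ linear forms, irreducible over $K$, which vanishes exactly when they have a common zero on $X$. It is a form of degree $\delta$ in the coordinates of $\ell_0\wedge\cdots\wedge\ell_d$. In particular,
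\begin{equation}\label{eq-equivariance}
\Ch(\Gamma\ell)=(\det\Gamma)^\delta\Ch(\ell)
\end{equation}
for every square matrix $\Gamma$ of size $d+1$. Put $H_k=1+\frac12+\cdots+\frac1k$ and $\sigma_d=\frac12(H_1+\cdots+H_d)$. By \cite{Philippon} and \cite[Sections 4.3 and 5.2]{BGS},
\begin{equation}\label{eq-height}
h(X)=\sum_vn_v\log M_v(\Ch)\qquad\text{and}\qquad h(X)\geq\sigma_d\,\delta.
\end{equation}
The first formula is usually written with averages over unit spheres and the extra term $\frac12(d+1)\delta H_n$. The two versions agree, because the logarithm of the length of a standard vector in $\CC^{k+1}$ has mean $\frac12H_k$.

The constant $\sigma_d$ enters our estimates in two ways, and the two contributions will cancel.

\begin{lemma}\label{lem-constants}
Let $\Gamma$ be a standard square matrix of size $d+1$. For $t\geq0$ and integers $k\geq0$ put
$$p(t)=\tfrac12\,\EE\log\det(\Gamma\Gamma^*+t),\qquad \kappa(k)=\tfrac12\sum_{a_0+\cdots+a_d=k}\log\frac{k!}{a!}.$$
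\begin{enumerate}
\item We have $p(0)=\sigma_d$. For $0<\eta\leq1$, both $p(\eta)-p(0)$ and $p(1/\eta)-\frac{d+1}2\log(1/\eta)$ are $O(\sqrt\eta)$.
\item The sums $\sum_{j=0}^{\delta-1}\kappa(D-j)$ and $\sum_{j=0}^{\delta-1}\kappa(D+j)$ both equal $\sigma_d\delta\frac{D^{d+1}}{(d+1)!}+O(\Err)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gram--Schmidt, $|\det\Gamma|$ is distributed as a product of lengths of standard vectors in $\CC,\ldots,\CC^{d+1}$. This gives $p(0)=\sigma_d$. Since $\log(1+x)\leq\sqrt x$, the two differences in (1) are $O(\sqrt\eta\,\EE\|\Gamma^{-1}\|)$ and $O(\sqrt\eta\,\EE\|\Gamma\|)$. The mean of $\|\Gamma^{-1}\|$ is finite, since the length of each row of $\Gamma^{-1}$ is distributed as $1/|g|$.

For $k\geq1$, Stirling's formula gives $\log(k!/a!)=kS(a/k)+O(\log2k)$, where $S(x)=-\sum x_i\log x_i$. The function $S$ varies by $O(k^{-1}\log2k)$ over distances $O(1/k)$, and its mean on the simplex is $H_{d+1}-1=2\sigma_d/(d+1)$. Hence $\kappa(k)=\sigma_dk^{d+1}/(d+1)!+O(k^d\log2k)$, and (2) follows.
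\end{proof}

For the rest of this section we fix an infinite place $v$ and write $Z=X_v(\CC)$. This is a reduced variety of pure dimension $d$. A Hermitian norm $A$ on $\CC^{n+1}$ has a Fubini--Study form $\omega_A=dd^c\log|z|_A$, where $dd^c=\frac i\pi\partial\bar\partial$. It defines a norm $\|\cdot\|_A$ on $R_D\otimes\CC$ as in \eqref{eq-L2}.

\begin{definition}[Energy]
The energy of $A$ is $\cE(A)=\EE\log|\Ch(\ell_0,\ldots,\ell_d)|$, where the tuple $(\ell_i)$ is standard in $A$-orthonormal coordinates.
\end{definition}

The following formula is well known (see \cite{Zhang3}). We include the short proof.

\begin{lemma}\label{lem-energy}
Let $A_t$ be a smooth path of Hermitian norms, and let $\dot\phi_t(z)=\partial_t\log|z|_{A_t}$. Then
$$\frac{d}{dt}\cE(A_t)=(d+1)\int_Z\dot\phi_t\,\omega_{A_t}^d.$$
\end{lemma}

\begin{proof}
Fix $d$ of the forms, in general position. As a function of the remaining form $\ell$, the Chow form is a constant times $\prod_z\ell(z)$, where $z$ runs over the $\delta$ common zeros in $Z$ of the fixed forms. If $\ell$ is standard for $A$, then $\EE\log|\ell(z)|=\log|z|_A$. Now change the laws of the forms from $A$ to $A'$ one at a time, and average over the other forms by Crofton's formula. We get
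$$\cE(A')-\cE(A)=\sum_{j=0}^d\int_Z\log\frac{|z|_{A'}}{|z|_A}\,\omega_{A'}^j\wedge\omega_A^{d-j},$$
and the lemma follows.
\end{proof}

Next comes the pointwise bound. It is a form of Lelong's mean value inequality.

\begin{proposition}\label{prop-mean}
Let $z_0\in Z$.
\begin{enumerate}
\item For every form $s$ of degree $k$ and every Hermitian norm $A$, we have $|s(z_0)|^2/|z_0|_A^{2k}\leq\binom{k+d}{d}\|s\|_A^2$.
\item For $0<\theta\leq1$, the set of points of $Z$ whose angle with $z_0$ has sine at most $\theta$ has $\omega^d$-measure at least $\theta^{2d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $d=0$ is clear. For $d\geq1$, choose orthonormal coordinates with $z_0=(1,0,\ldots,0)$. On the affine chart $z=(1,w)$, put $\tau=\log|w|$ and $x=|w|^2/(1+|w|^2)$. Thus $x$ is the squared sine of the angle with $z_0$. We have $\omega=x\,dd^c\tau+dx\wedge d^c\tau$, and $dd^c\tau\geq0$, so
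$$\omega^d\geq d(x^d)\wedge d^c\tau\wedge(dd^c\tau)^{d-1}\qquad\text{on } Z\setminus\{z_0\}.$$
Let $\psi=|s(1,w)|^2$. The Lelong--Jensen formula, which holds on singular Stein spaces \cite[Section 3]{Demailly1}, states that for almost all $t$
$$\int_{Z\cap\{\tau=t\}}\psi\,d^c\tau\wedge(dd^c\tau)^{d-1}=\int_{Z\cap\{\tau<t\}}\psi\,(dd^c\tau)^d+\int_{-\infty}^tdt'\int_{Z\cap\{\tau<t'\}}dd^c\psi\wedge(dd^c\tau)^{d-1}.$$
The positive measure $(dd^c\tau)^d$ on $Z$ has an atom at $z_0$ equal to the multiplicity of $Z$ there. As $\psi$ is nonnegative and plurisubharmonic, the right side is at least $\psi(0)$. Hence, for every measurable $F\geq0$,
$$\int_Z\psi\,F(x)\,\omega^d\geq\psi(0)\int_0^1F(x)\,d(x^d).$$
For (1), take $F=(1-x)^k$, for which the last integral is $\binom{k+d}{d}^{-1}$. For (2), take $s=1$ and let $F$ be the indicator function of $[0,\theta^2]$.
\end{proof}

Let $V\subset R_D\otimes\CC$ have dimension $m$. Its \emph{Bergman function} for $A$ is $B=\sum_i|s_i|^2/|z|_A^{2D}$, where $(s_i)$ is a $\|\cdot\|_A$-orthonormal basis of $V$. Since $B(z)$ is the squared norm of evaluation at $z$, Proposition \ref{prop-mean} gives $0\leq B\leq\beta$. Also $\int_ZB\,\omega_A^d=m$ and $\int_Z\omega_A^d=\delta$. It follows that
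\begin{equation}\label{eq-bergman}
m\leq\delta\beta,\qquad \Big|\frac m\delta-B\Big|\leq\beta,\qquad \int_Z\Big|\frac m\delta-B\Big|\,\omega_A^d\leq2(\delta\beta-m).
\end{equation}
The same argument in degree one shows that the linear span $\Lambda\subset\CC^{n+1}$ of the cone over $Z$ has dimension at most $(d+1)\delta$.

Now let $u=(u_0,\ldots,u_d)$ be a standard tuple of linear forms. Almost surely it has no zero on $Z$. We let $U$ be the operator norm of $u$ on $\Lambda$, and we put
$$r=\min_{z\in Z}\frac{|u(z)|}{|z|},\qquad \|s\|_u=\max_{z\in Z}\frac{|s(z)|}{|u(z)|^{\deg s}}.$$

\begin{lemma}\label{lem-center}
The means of $\log^+U$ and $\log^+(1/r)$ are $O(\log2\delta)$.
\end{lemma}

\begin{proof}
We have $\EE U^2=O(\dim\Lambda)=O(\delta)$, which gives the first claim. Let $z_0$ be a point where $r$ is attained. Then $|u(z)|\leq2r|z|$ whenever the sine of the angle between $z$ and $z_0$ is at most $r/U$. By Proposition \ref{prop-mean}(2),
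$$Q:=\int_Z\Big(\frac{|z|}{|u(z)|}\Big)^{2d+1}\omega^d\geq\frac{(r/U)^{2d}}{(2r)^{2d+1}}.$$
So $1/r\leq2^{2d+1}U^{2d}Q$. For each $z$, the vector $u(z)/|z|$ is standard in a space of real dimension $2d+2$. Hence $\EE Q=O(\delta)$, and the second claim follows.
\end{proof}

We can now compare the norm \eqref{eq-L2} with $\|\cdot\|_u$ on determinants.

\begin{proposition}\label{prop-change}
Let $D\geq\delta$ and $\rho_0\leq m\leq\delta\beta$. There are functions $\Theta_+(u)$ and $\Theta_-(u)$ with
$$\EE\,\Theta_\pm=\sigma_d\delta\frac{D^{d+1}}{(d+1)!}+O(\Err),$$
such that for almost all $u$ the following hold for all linearly independent $s_1,\ldots,s_m\in R_D\otimes\CC$. We write $e=s_1\wedge\cdots\wedge s_m$.
\begin{enumerate}
\item $\log\|e\|\leq\sum_i\log\|s_i\|_u+\Theta_+$.
\item If $\lambda_1,\ldots,\lambda_m$ are linear functionals with $|\lambda_i(s)|\leq c_i\|s\|_u$ for all $s$, then
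$$\log|\det(\lambda_i(s_j))|\leq\log\|e\|+\sum_i\log c_i-\Theta_-.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu=Dm/((d+1)\delta)$ and $\Phi(A)=\log\|e\|_A+\nu\,\cE(A)$. The function $\Phi$ is unchanged when $A$ is rescaled. Consider the path
$$|z|_{A_t}^2=|u(z)|^2+t|z|^2,\qquad 0<t<\infty,$$
and write $\cE_t=\cE(A_t)$. As $t\to\infty$, $\Phi(A_t)$ tends to $\log\|e\|+\nu\,\cE_\infty$, where $\cE_\infty=\log M_v(\Ch)$. On $\Lambda$ we have
\begin{equation}\label{eq-speed}
a(t):=\frac1{2(U^2+t)}\leq\dot\phi_t\leq\frac1{2t}=:b(t).
\end{equation}
So $\cE_t$ is increasing by Lemma \ref{lem-energy}. Let $\cE_0$ be its limit as $t\to0$.

First we compute the mean of $\cE_t$ over $u$. A standard tuple for $A_t$ has the law of $\Gamma u+\sqrt t\,u'$, where the matrix $\Gamma$ and the tuple $u'$ are standard and independent. If we fix $\Gamma$ and let $u,u'$ vary, this has the law of $(\Gamma\Gamma^*+t)^{1/2}u$. By \eqref{eq-equivariance},
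\begin{equation}\label{eq-meanenergy}
\EE\,\cE_t=\cE_\infty+\delta\,p(t).
\end{equation}
By monotone convergence this also holds for $t=0$.

Next we differentiate $\Phi$. Let $B_t$ be the Bergman function of the span of the $s_i$ for $A_t$, and let $\gamma_t$ be the logarithmic derivative in $t$ of the volume form $\omega_{A_t}^d$ on the smooth locus of $Z$. Differentiating the Gram determinant and using Lemma \ref{lem-energy}, we find
\begin{equation}\label{eq-derivative}
\frac d{dt}\Phi(A_t)=D\int_Z\dot\phi_t\Big(\frac m\delta-B_t\Big)\omega_{A_t}^d+\frac12\int_Z\gamma_tB_t\,\omega_{A_t}^d.
\end{equation}
Let $\eta=(\delta/2D)^2$ and $t_0=\min(\eta,r^2/D)$. We integrate \eqref{eq-derivative} over $[t_0,\infty)$.

Up to a constant factor, the squared Fubini--Study length of a tangent vector $\xi$ at $z$ is $|z\wedge\xi|_{A_t}^2/|z|_{A_t}^4$. So \eqref{eq-speed} gives $|\gamma_t|\leq4d(b(t)-a(t))$, and the second term of \eqref{eq-derivative} contributes at most
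$$\Xi_1=dm\log(1+U^2/t_0)$$
in absolute value. For the first term we use \eqref{eq-bergman} on three intervals.
\begin{itemize}
\item On $[\eta,1/\eta]$ we use $|\dot\phi_t|\leq1/2t$. The contribution is at most
$$\Xi_2=2D(\delta\beta-m)\log(1/\eta).$$
\item On $[t_0,\eta]$ we use $\dot\phi_t\geq0$ and Lemma \ref{lem-energy}. The contribution is at most $\frac{D\beta}{d+1}(\cE_\eta-\cE_{t_0})$. Since $\nu\leq\frac{D\beta}{d+1}$, the sum of this bound and $\nu(\cE_{t_0}-\cE_0)$ is at most
$$\Xi_3=\frac{D\beta}{d+1}(\cE_\eta-\cE_0).$$
\item On $[1/\eta,\infty)$ we replace $\dot\phi_t$ by $\dot\phi_t-1/2t\leq0$, which is allowed because $m/\delta-B_t$ has integral zero. By Lemma \ref{lem-energy} for the norms $t^{-1/2}|\cdot|_{A_t}$, the contribution is at most
$$\Xi_4=\frac{D\beta}{d+1}\Big(\cE_{1/\eta}-\frac{(d+1)\delta}2\log\frac1\eta-\cE_\infty\Big).$$
\end{itemize}
With $\Xi=\Xi_1+\Xi_2+\Xi_3+\Xi_4$, we have shown that
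\begin{equation}\label{eq-comparison}
\Big|\log\|e\|-\log\|e\|_{A_{t_0}}-\nu(\cE_0-\cE_\infty)\Big|\leq\Xi.
\end{equation}
Lemma \ref{lem-center} gives $\EE\,\Xi_1=O(\delta\beta\log2D)$. We have $\Xi_2=O(\Err)$ because $m\geq\rho_0$. By \eqref{eq-meanenergy} and Lemma \ref{lem-constants}(1), the means of $\Xi_3$ and $\Xi_4$ are $O(D\beta\delta\sqrt\eta)=O(\delta^2D^d)$. Thus $\EE\,\Xi=O(\Err)$. Moreover,
$$\EE\,\nu(\cE_0-\cE_\infty)=\frac{\sigma_dDm}{d+1}=\sigma_d\delta\frac{D^{d+1}}{(d+1)!}+O(\delta^2D^d).$$

Finally, $t_0\leq r^2/D$ implies that $|u(z)|^D\leq|z|_{A_{t_0}}^D\leq2|u(z)|^D$ on $Z$. Together with Proposition \ref{prop-mean}(1), this gives
$$\|s\|_{A_{t_0}}\leq\sqrt\delta\,\|s\|_u,\qquad \|s\|_u\leq2\sqrt\beta\,\|s\|_{A_{t_0}}.$$
Now (1) and (2) follow from \eqref{eq-comparison} and Hadamard's inequality for $\|\cdot\|_{A_{t_0}}$ and its dual, if we take
$\Theta_\pm=\nu(\cE_0-\cE_\infty)\pm\big(\Xi+m\log(2\sqrt{\delta\beta})\big)$.
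\end{proof}

\section{Proof of main theorems}

We first set up the generic projection. Let $\bg=(g_{ij})$ be a $(d+2)\times(n+1)$ matrix of indeterminates, let $F=K(\bg)$, and let $u_0,\ldots,u_d,y$ be the linear forms given by the rows of $\bg$. Define a form $f$ of degree $\delta$ in $T=(T_0,\ldots,T_d)$ and $Y$, with coefficients in $K[\bg]$, by
\begin{equation}\label{eq-f}
Y^{d\delta}f(T,Y)=\Ch(Yu_0-T_0y,\ldots,Yu_d-T_dy).
\end{equation}
The right side is divisible by $Y^{d\delta}$, because the wedge product of its arguments is divisible by $Y^d$. Write
$$f=a_0Y^\delta+a_1(T)Y^{\delta-1}+\cdots+a_\delta(T).$$
Then $a_0=\Ch(u_0,\ldots,u_d)$, and the coefficient of $T_0^\delta$ is $\pm\Ch(y,u_1,\ldots,u_d)$. The forms $y(z)u_i-u_i(z)y$ vanish at $z$, so $f(u,y)=0$ in $R[\bg]$.

A generic projection to $\PP^{d+1}$ maps $X$ birationally onto a hypersurface of degree $\delta$. Hence $F[u,y]\cong F[T,Y]/(f)$ is a subring of $R\otimes F$ with the same fraction field. It is free over $F[u]\cong F[T]$, with basis $1,y,\ldots,y^{\delta-1}$. We write $\Tr$ for the trace from this fraction field to that of $F[u]$. A second basis is given by the elements
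$$b_j=a_0y^j+a_1(u)y^{j-1}+\cdots+a_j(u),\qquad 0\leq j<\delta.$$
They are the coefficients of $f(u,Y)/(Y-y)$, so Lagrange interpolation gives Euler's formula
\begin{equation}\label{eq-euler}
s\cdot\partial_Yf(u,y)=\sum_{j=0}^{\delta-1}\Tr(sb_j)\,y^{\delta-1-j},\qquad s\in R\otimes F.
\end{equation}

At an infinite place we take $\bg$ to be a standard matrix. Almost surely its entries are algebraically independent over $K$, so all of the above remains true over $\CC$. In the next lemma, $f$ is regarded as a random polynomial in $T$ and $Y$.

\begin{lemma}\label{lem-size}
At an infinite place $v$, we have $\|b_j\|_u\leq L(f)$ and $\EE\log L(f)\leq\log M_v(\Ch)+O(\delta)$.
\end{lemma}

\begin{proof}
Let $z$ lie on the cone over $X_v(\CC)$, with $|u(z)|=1$. If $|y(z)|\leq1$, then clearly $|b_j(z)|\leq L(f)$. Otherwise the same bound follows from $b_j=-\sum_{i>j}a_i(u)y^{j-i}$.

Fix $P=(T,Y)\in\CC^{d+2}$ with $Y\neq0$. The arguments of $\Ch$ in \eqref{eq-f} are combinations of $u_0,\ldots,u_d,y$ whose coefficient vectors have Gram determinant $|Y|^{2d}|P|^2$. By \eqref{eq-equivariance}, $|f(P)|$ has the law of $|P|^\delta|\Ch(u)|$. Averaging over the unit torus gives $\EE\log m(f)=\log M_v(\Ch)+\frac\delta2\log(d+2)$. Now apply Lemma \ref{lem-mahler}(1).
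\end{proof}

The next two lemmas control denominators.

\begin{lemma}\label{lem-integral}
Let $\cO\subset F$ be a valuation ring containing the $g_{ij}$, and suppose that it contains $c/a_0$ for every coefficient $c\in K$ of $\Ch$. If $s$ is an $\cO$-linear combination of monomials of degree $D$, then $\Tr(sb_j)\in a_0\,\cO[u]_{D+j}$.
\end{lemma}

\begin{proof}
By \eqref{eq-f}, the polynomial $f/a_0$ is monic in $Y$ and has coefficients in $\cO$. This stays true when $y$ is specialized to a coordinate $x_i$. So each $x_i$ is integral over $\cO[u]$, and hence so is $sb_j/a_0$. Its trace lies in $\cO[u]$ because this ring is integrally closed.
\end{proof}

\begin{lemma}\label{lem-lattice}
Let $\cO$ be the local ring of $K[\bg]$ at the prime ideal $(a_0)$. For $k\geq\delta$, let $W_k=\cO[u,y]_k\subset R_k\otimes F$, and let $W_k^\circ$ be the submodule with basis $u^\alpha y^j$, where $j<\delta$ and $|\alpha|=k-j$.
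\begin{enumerate}
\item The module $W_k/W_k^\circ$ has length $\binom{k-\delta+d+1}{d+1}$.
\item We have $\partial_Yf(u,y)\,R_D\subset W_{D+\delta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $T_0^\delta$ in $f$ does not involve $u_0$, so it is a unit of $\cO$. Hence $\cO[T,Y]/(f)$ is torsion free, and its degree $k$ part is $W_k$. Thus $W_k/W_k^\circ$ is generated by the monomials of degree $k$ divisible by $Y^\delta$, with one relation $f\cdot T^\alpha Y^j$ for each monomial $T^\alpha Y^j$ of degree $k-\delta$. When the monomials are ordered by their degree in $Y$, the relation matrix is triangular with $a_0$ on the diagonal. This proves (1).

Let $\tau\in K^{d+1}$ be such that $f(\tau,1)$ is a unit of $\cO$. The forms $u_i-\tau_iy$ and $y$ are again generic. The polynomial attached to them by \eqref{eq-f} is $f(T+\tau Y,Y)$, whose leading coefficient is $f(\tau,1)$. So Lemma \ref{lem-integral} applies to these forms and to $\cO$. Together with \eqref{eq-euler}, it shows that
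$$\Big(\partial_Yf+\sum_i\tau_i\,\partial_{T_i}f\Big)(u,y)\,R_D\subset W_{D+\delta-1}.$$
Such $\tau$ are Zariski dense, so the vectors $(\tau,1)$ span $K^{d+2}$. Taking linear combinations gives (2).
\end{proof}

Now we prove Theorem \ref{main-intrinsic}. We write $\rho=\dim R_D$. The module $W_D$ has rank $\rho_0$, so $\rho_0\leq\rho\leq\delta\beta$ by \eqref{eq-bergman}. At the infinite places we use the norm \eqref{eq-L2}.

\begin{proof}[Proof of Theorem \ref{main-intrinsic}(1)]
Let $N=\binom{D-\delta+d+1}{d+1}$, and consider the nonzero element
$$w=\bigwedge_{j<\delta,\ |\alpha|=D-j}u^\alpha y^j\ \in\ \Big(\bigwedge\nolimits^{\rho_0}R_D\Big)\otimes K[\bg].$$
By Lemma \ref{lem-lattice}(1), it vanishes to order at least $N$ along $a_0=0$. So $w=a_0^Nw'$, where $w'$ is again a polynomial in $\bg$. Let $\xi=\lc w'$, a nonzero element of $\bigwedge^{\rho_0}R_D$.

At a finite place, all coefficients of $w$ have norm at most one. By Gauss's lemma,
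$$\log\|\xi\|_v\leq-N\log M_v(\Ch).$$
At an infinite place we use the elements $u^\alpha b_j$, whose wedge product is $a_0^{\rho_0}w$. We have $\|u^\alpha\|_u^2\leq\alpha!/|\alpha|!$. So Proposition \ref{prop-change}(1) and Lemma \ref{lem-size} give
$$\log\|w\|_v\leq\rho_0\log\frac{L(f)}{|a_0|}-\sum_{j<\delta}\kappa(D-j)+\Theta_+.$$
Now take means. The first term gives at most $O(\rho_0\delta)$, by Lemma \ref{lem-size}. The other two cancel up to $O(\Err)$, by Lemma \ref{lem-constants}(2). By Lemma \ref{lem-mahler}(2),
$$\log\|\xi\|_v\leq\EE\log\|w'\|_v\leq-N\log M_v(\Ch)+O(\Err).$$

The monomials span $R_D$, so the wedge product of $\xi$ with suitable $\rho-\rho_0$ monomials is a nonzero $e\in\det R_D$. A monomial has norm at most $1$ at the finite places and at most $\sqrt\delta$ at the infinite ones. Summing over $v$ and using \eqref{eq-height}, we get $\chi_X(D)\geq Nh(X)-O(\Err)$.
\end{proof}

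\begin{proof}[Proof of Theorem \ref{main-intrinsic}(2)]
For $j<\delta$ and $|\alpha|=D+j$, let $\lambda_{j,\alpha}(s)\in F$ be the coefficient of $u^\alpha$ in $\Tr(sb_j)$. By \eqref{eq-euler}, these are the coordinates of $s\cdot\partial_Yf(u,y)$ in the given basis of $W^\circ_{D+\delta-1}$. So they have no common kernel on $R_D\otimes F$. Let $s_1,\ldots,s_\rho$ be a basis of $R_D$, with wedge product $e$. Choose $\rho$ of the functionals whose determinant $\Delta\in F$ on this basis is nonzero.

Let $N'=\binom{D+d}{d+1}$. Lemma \ref{lem-integral}, applied at the height one primes of $K[\bg]$ other than $(a_0)$, shows that $\Delta$ has no poles away from $a_0=0$. For $k=D+\delta-1$, Lemma \ref{lem-lattice}(1) and the elementary divisor theorem give $a_0^{N'}\bigwedge^\rho W_k\subset\bigwedge^\rho W_k^\circ$. So, by Lemma \ref{lem-lattice}(2), the pole of $\Delta$ along $a_0=0$ has order at most $N'$. Hence $a_0^{N'}\Delta$ is a nonzero polynomial, and Lemma \ref{lem-mahler}(3) gives
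\begin{equation}\label{eq-product}
0\leq N'h(X)+\sum_vn_v\log M_v(\Delta).
\end{equation}

At a finite place, Lemma \ref{lem-integral} applies to the valuation ring of the Gauss norm on $F$. Using it for a basis of the lattice generated by the monomials, we get
$$\log M_v(\Delta)\leq\log\|e\|_v+\rho\log M_v(\Ch).$$
At an infinite place, the value of $\Tr(sb_j)$ at a general $T\in\CC^{d+1}$ is the sum of $s(z)b_j(z)$ over the $\delta$ points $z$ of the cone with $u(z)=T$. So $|\Tr(sb_j)|\leq\delta L(f)\|s\|_u$ on the unit sphere. The monomials $T^\alpha$ of degree $k$ are orthogonal for the invariant probability measure on this sphere, with squared norms $\binom{k+d}{d}^{-1}\alpha!/k!$. Hence $|\lambda_{j,\alpha}(s)|\leq c_{j,\alpha}\|s\|_u$, where
$$\log c_{j,\alpha}=\log L(f)+\frac12\log\frac{(D+j)!}{\alpha!}+O(\log2D).$$
The middle terms are nonnegative, so their sum over the chosen indices is at most $\sum_{j<\delta}\kappa(D+j)$. By Proposition \ref{prop-change}(2),
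$$\log|\Delta|\leq\log\|e\|_v+\rho\log L(f)+\sum_{j<\delta}\kappa(D+j)-\Theta_-+O(\Err).$$
Taking means and using Lemmas \ref{lem-size} and \ref{lem-constants}(2), we get
$$\log M_v(\Delta)\leq\log\|e\|_v+\rho\log M_v(\Ch)+O(\Err).$$
Substituting in \eqref{eq-product} gives $\chi_X(D)\leq(N'+\rho)h(X)+O(\Err)$, and $\rho\leq\delta\beta$.
\end{proof}

To pass to quotient norms we have to extend sections from $X$ to $\PP^n$ with control of their norms. For a fixed variety, such comparisons appear in \cite{Zhang1,Ra}. We use the following case of the Ohsawa--Takegoshi--Manivel theorem, in which $|\cdot|_{\rm FS}$ denotes the pointwise Fubini--Study norm.

\begin{theorem}\label{thm-OTM}
Let $1\leq c\leq n$, and let $f_1,\ldots,f_c$ be complex forms of degree $\delta$ with $\sum|f_i|_{\rm FS}^2\leq\frac19$. Let $J$ be a nonzero $c\times c$ minor of their Jacobian matrix, and let $\Sigma=\{f_1=\cdots=f_c=0,\ J\neq0\}$. Let $D\geq(c+1)\delta$, and let $s$ be a holomorphic section of $\cO_{\PP^n}(D)$ on $\Sigma$ for which the right side below is finite. Then $s$ is the restriction of a form $P$ of degree $D$ with
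$$\int_{\PP^n}|P|_{\rm FS}^2\,\omega^n\leq C(n)\int_\Sigma\frac{|s|_{\rm FS}^2}{|J|_{\rm FS}^2}\,\omega^{n-c}.$$
\end{theorem}

\noindent
This is \cite[Theorem 4.1]{Demailly2} for holomorphic sections, with $\alpha=1$, applied on the weakly pseudoconvex manifold $\PP^n\setminus\{J=0\}$. The vector bundle is $\cO(\delta)^{\oplus c}$, its section $(f_i)$ is transverse to zero there, and the line bundle is $\cO(D+n+1)$. The curvature hypothesis holds because $D+n+1-c\delta\geq\delta$. The extension is square integrable, so it extends across $J=0$.

The Chow form supplies suitable equations.

\begin{lemma}\label{lem-equations}
Let $c=n-d\geq1$. There are $f_1,\ldots,f_c\in I_\delta$ with a $c\times c$ Jacobian minor $J\notin I$, such that $M_v(f_i)\leq M_v(\Ch)$ for finite $v$, and $L(f_i)\leq\exp(O_n(\delta))M_v(\Ch)$ for infinite $v$.
\end{lemma}

\begin{proof}
Expand $f(u(x),y(x))$ as a polynomial in $\bg$. Its coefficients lie in $I_\delta$, and they satisfy the stated bounds by \eqref{eq-f} and Lemma \ref{lem-mahler}(1). It suffices to show that, at a general point $z$ of the cone over $X$, the common kernel of their differentials is the tangent space $T_z$. Let $\xi\notin T_z$. For general $\bg$, the map $(u,y)$ is an isomorphism from $T_z+\CC\xi$ to $\CC^{d+2}$, and $df\neq0$ at the image of $z$. As $df$ vanishes on the image of $T_z$, it does not vanish on the image of $\xi$.
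\end{proof}

\begin{proof}[Proof of Theorem \ref{main-quotient}]
By Theorem \ref{main-intrinsic},
\begin{equation}\label{eq-chi}
\chi_X(D)=h(X)\frac{D^{d+1}}{(d+1)!}+O(\delta D^dh(X)+\Err).
\end{equation}
The squared Bombieri norm of a form $P$ of degree $D$ is $\binom{D+n}{n}\int|P|_{\rm FS}^2\,\omega^n$. This settles the case $X=\PP^n$, so we assume that $c=n-d\geq1$. The Bombieri norm bounds $|P|_{\rm FS}$ pointwise. Hence $\HH_X(D)\leq\chi_X(D)+\frac\rho2\log\delta$, which gives the upper bound.

A basis of monomials shows that $\HH_X(D)\geq0$. So the lower bound holds, for a suitable $c(n)$, when $D<(c+1)\delta$. Suppose that $D\geq(c+1)\delta$. Take $f_i$ and $J$ as in Lemma \ref{lem-equations}, and put $D'=D-c(\delta-1)\geq\delta$. Multiplication by $J$ is an injection $R_{D'}\to R_D$. At a finite place, its norm is at most $M_v(\Ch)^c$.

At an infinite place, $X_v(\CC)\setminus\{J=0\}$ is a union of connected components of the manifold $\Sigma$. Given $s\in R_{D'}\otimes\CC$, consider the section which is $Js$ on these components and zero on the others. We divide the $f_i$ by $\exp(O_n(\delta))M_v(\Ch)$ and apply Theorem \ref{thm-OTM}. It shows that the quotient norm of $Js$ is at most
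$$\exp\big(O_n(\delta+\log2D)\big)\,M_v(\Ch)^c$$
times the norm \eqref{eq-L2} of $s$.

Now multiply a basis of $R_{D'}$ by $J$, and complete it to a basis of $R_D$ by monomials. These have quotient norm at most one at every place. Since $\dim R_{D'}\leq\delta\beta$, we obtain
$$\HH_X(D)\geq\chi_X(D')-\delta\beta\,\big(c\,h(X)+O_n(\delta+\log2D)\big).$$
As $D-D'\leq n\delta$, the lower bound follows from \eqref{eq-chi} in degree $D'$. The last statement of the theorem follows from $h(X)\geq\sigma_d\delta\geq\delta/2$.
\end{proof}

It remains to prove the two corollaries.

\begin{proof}[Proof of Corollaries \ref{cor-points} and \ref{cor-canonical}]
Let $D\geq\delta$, and suppose that no nonzero element of $R_D$ vanishes at all the points of $X$ of height at most $(1-\varepsilon)\mu(X)$. This set of points is Galois stable, so the same is true of $R_D\otimes\overline K$. Hence it contains points $z_1,\ldots,z_\rho$ with $\det(s_i(z_j))\neq0$, where $(s_i)$ is a basis of $R_D$. Evaluation at a vector of norm one has norm at most $1$ at a finite place, and at most $\sqrt\beta$ at an infinite place by Proposition \ref{prop-mean}. Hadamard's inequality and the product formula give
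$$\chi_X(D)\leq D\sum_jh(z_j)+\frac\rho2\log\beta\leq(1-\varepsilon)\binom{D+d}{d+1}h(X)+O(\Err).$$
We compare this with Theorem \ref{main-intrinsic}(1) and use $h(X)\geq\delta/2$. The result is $\varepsilon=O\big(\frac\delta D\log\frac{2D}\delta\big)$. This fails for $D=\lceil C\delta\varepsilon^{-1}\log\varepsilon^{-1}\rceil$ if $C$ is large in terms of $d$, which proves Corollary \ref{cor-points}.

By \cite{Zhang2}, applying $\varphi$ multiplies both $\hat h(x)$ and $\hat\mu(X)$ by $q$. There is also a constant $C_\varphi\geq1$ which bounds $|\hat h-h|$ on all points and $|\hat\mu-\mu|$ on all subvarieties. Let $k$ be the least integer with $q^k\varepsilon\geq2C_\varphi$. If $\hat h(x)\leq(1-\varepsilon)\hat\mu(X)-\varepsilon$, then
$$h(\varphi^k(x))\leq(1-\varepsilon)\hat\mu(\varphi^k(X))-q^k\varepsilon+C_\varphi\leq(1-\varepsilon)\mu(\varphi^k(X)).$$
The variety $\varphi^k(X)$ has dimension $d$ and degree at most $q^{kd}\delta$. We apply Corollary \ref{cor-points} to it and pull the hypersurface back by $\varphi^k$, which multiplies its degree by $q^k$. Since $q^k=O_\varphi(\varepsilon^{-1})$, this proves Corollary \ref{cor-canonical}.
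\end{proof}

\begin{thebibliography}{BGS94}

\bibitem[AB95]{AB} A. Abbes and T. Bouche. Th\'eor\`eme de Hilbert--Samuel ``arithm\'etique''. \emph{Ann. Inst. Fourier}, 45:375--401, 1995.

\bibitem[BB10]{BB} R. Berman and S. Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.}, 181:337--394, 2010.

\bibitem[Ber04]{Berman} R. Berman. Bergman kernels and local holomorphic Morse inequalities. \emph{Math. Z.}, 248:325--344, 2004.

\bibitem[BG06]{BG} E. Bombieri and W. Gubler. \emph{Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem[BGS94]{BGS} J.-B. Bost, H. Gillet, and C. Soul\'e. Heights of projective varieties and positive Green forms. \emph{J. Amer. Math. Soc.}, 7:903--1027, 1994.

\bibitem[Cha89]{Chardin} M. Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France}, 117:305--318, 1989.

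\bibitem[Che12]{Chen} H. Chen. Explicit uniform estimation of rational points I. Estimation of heights. \emph{J. Reine Angew. Math.}, 668:59--88, 2012.

\bibitem[Dem85]{Demailly1} J.-P. Demailly. Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines. \emph{M\'em. Soc. Math. France (N.S.)}, 19, 1985.

\bibitem[Dem00]{Demailly2} J.-P. Demailly. On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem. In \emph{Complex analysis and geometry (Paris, 1997)}, Progr. Math. 188, pages 47--82. Birkh\"auser, 2000.

\bibitem[Don05]{Donaldson} S. K. Donaldson. Scalar curvature and projective embeddings, II. \emph{Q. J. Math.}, 56:345--356, 2005.

\bibitem[DP99]{DP} S. David and P. Philippon. Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:489--543, 1999.

\bibitem[GKZ94]{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

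\bibitem[GS92]{GS} H. Gillet and C. Soul\'e. An arithmetic Riemann--Roch theorem. \emph{Invent. Math.}, 110:473--543, 1992.

\bibitem[Lau92]{Laurent} M. Laurent. Hauteur de matrices d'interpolation. In \emph{Approximations diophantiennes et nombres transcendants (Luminy, 1990)}, pages 215--238. de Gruyter, 1992.

\bibitem[Liu18]{Liu1} C. Liu. Explicit uniform estimate of arithmetic Hilbert--Samuel function of hypersurfaces. arXiv:1808.03451.

\bibitem[Liu24]{Liu2} C. Liu. Uniform lower bound of arithmetic Hilbert--Samuel function of hypersurfaces. arXiv:2410.12821.

\bibitem[Mas07]{Massold} H. Massold. Diophantine approximation of non-algebraic points on varieties II: Explicit estimates for arithmetic Hilbert functions. arXiv:0711.1667.

\bibitem[Phi95]{Philippon} P. Philippon. Sur des hauteurs alternatives III. \emph{J. Math. Pures Appl.}, 74:345--365, 1995.

\bibitem[Ran06]{Ra} H. Randriambololona. M\'etriques de sous-quotient et th\'eor\`eme de Hilbert--Samuel arithm\'etique pour les faisceaux coh\'erents. \emph{J. Reine Angew. Math.}, 590:67--88, 2006.

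\bibitem[Som97]{Sombra} M. Sombra. Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz. \emph{J. Pure Appl. Algebra}, 117/118:565--599, 1997.

\bibitem[YZ14]{YZ} X. Yuan and T. Zhang. Effective bounds of linear series on algebraic varieties and arithmetic varieties. arXiv:1401.5772.

\bibitem[Zha95a]{Zhang1} S. Zhang. Positive line bundles on arithmetic varieties. \emph{J. Amer. Math. Soc.}, 8:187--221, 1995.

\bibitem[Zha95b]{Zhang2} S. Zhang. Small points and adelic metrics. \emph{J. Algebraic Geom.}, 4:281--300, 1995.

\bibitem[Zha96]{Zhang3} S. Zhang. Heights and reductions of semi-stable varieties. \emph{Compositio Math.}, 104:77--105, 1996.

\end{thebibliography}

\end{document}
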